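# A Short Proof of the Oracle Inequality for Oblique Regression Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Chandak and Klusowski showed that greedy oblique regression trees, pruned or not, satisfy an oracle inequality relative to sums of ridge functions and their limits. Their result allows each split to be optimized only approximately, over a random set of directions. We give a short proof from first principles. The training error is bounded by summation by parts and one Cauchy–Schwarz inequality. The prediction error is bounded, for trees of all sizes at once, by randomly swapping the observations with an independent copy. The proof uses no orthogonal tree expansion, no theorem on covering numbers, and no uniform deviation inequality. It keeps the leading constants and improves a logarithmic factor.

## 1 Introduction

An oblique decision tree predicts by asking a sequence of linear questions about its input. Such a rule is easier to inspect than a neural network, but it is awkward to analyze, because each question is chosen greedily from the same data that supply the predictions. Cattaneo, Chandak and Klusowski (2024, Theorem 1), henceforth CCK, proved that these trees nevertheless compete with every sum of ridge functions of bounded variation.

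In this paper, we prove their theorem by elementary means. Two lemmas suffice. The first says that a tree of depth $K$ has excess training error $O(1/K)$. The second says that the prediction error of any tree is at most twice its penalized excess training error, in expectation. The bounds for unpruned and pruned trees then follow together.

### 1.1 Background and Prior Work

Let $(y_i,\mathbf x_i)$, $1\le i\le n$, be independent copies of $(y,\mathbf x)\in\mathbb R\times\mathcal X$, where $\mathcal X\subseteq\mathbb R^p$ and $n\ge2$. The target is $\mu(\mathbf x)=\mathbb E[y\mid\mathbf x]$. Oblique CART (Breiman et al., 1984) starts from the root $\mathcal X$ and repeatedly splits a node $\mathrm t$ into the children
$$
\{\mathbf x\in\mathrm t:\mathbf a^{\mathrm T}\mathbf x\le b\}\quad\text{and}\quad\{\mathbf x\in\mathrm t:\mathbf a^{\mathrm T}\mathbf x> b\}.
$$
On each leaf $\mathrm t$ of a tree $T$, the output $\widehat\mu(T)$ is the mean $\overline y_{\mathrm t}$ of the responses in that leaf.

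The plan of first bounding the training error and then passing to the prediction error comes from the work of Klusowski and Tian (2024) on axis-aligned trees. CCK and Zhan, Liu and Xia (2022) follow it for oblique trees, and both rely on covering-number theorems for the second step. Zhang and Ma (2026) follow it for a covariance-based splitting rule. Their Lemma 1 bounds the excess error in a node by a partial sum of residuals, as we do below. For globally optimal axis-aligned trees, Xu, Ghosh and Tan (2026) obtain bounds in terms of the number of leaves, using localized Rademacher complexity.

We keep the two-step plan and replace the machinery in both steps.

| Task | CCK | This paper |
|---|---|---|
| Gain of one split | Orthonormal tree expansion and a data-dependent distribution over splits | Summation by parts |
| Accumulating the gains | Positive parts, three uses of Sedrakyan's inequality, and an induction | One Cauchy–Schwarz inequality and a telescoping sum |
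| Prediction error | Theorems 9.4 and 11.4 and Lemma 13.1 of Györfi et al. (2002), applied on a truncation event | The bound $\cosh s\le e^{s^2/2}$ and a direct count of trees |
| Pruning | A further union bound over depths | No further argument |

The ingredients have familiar origins. The recursion for the training error is the usual one for greedy approximation (DeVore and Temlyakov, 1996). Symmetrization with a second sample goes back to Vapnik and Chervonenkis (1971). Letting a negative quadratic term absorb the fluctuations is the offset method of Liang, Rakhlin and Sridharan (2015). Weighting functions by description length, over a family that depends symmetrically on both samples, follows Barron (1991) and Catoni (2007). Our contribution is to combine these ideas so that no empirical process theorem is needed.

### 1.2 Ridge Expansions

Let $V(h,\mathbf a,\mathrm t)$ be the total variation of $h:\mathbb R\to\mathbb R$ on the interval spanned by $\{\mathbf a^{\mathrm T}\mathbf x:\mathbf x\in\mathrm t\}$. The library $\mathcal G$ consists of the finite sums
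$$
g(\mathbf x)=\sum_j g_j(\mathbf a_j^{\mathrm T}\mathbf x)\qquad\text{with}\qquad\sum_jV(g_j,\mathbf a_j,\mathcal X)<\infty .
$$
Let $\mathcal F$ be its closure in $\mathscr L_2(\mathbb P_{\mathbf x})$, whose norm we denote by $\|\cdot\|$. For $f\in\mathcal F$, put
$$
\|f\|_{\mathcal L_1}=\lim_{\varepsilon\downarrow0}\ \inf\Big\{\sum_jV(g_j,\mathbf a_j,\mathcal X):\ g\in\mathcal G,\ \|f-g\|\le\varepsilon\Big\}.
$$
We do not assume that $\mu\in\mathcal F$.

## 2 Main Results

The setting is that of CCK. Proofs are in the appendices.

### 2.1 Notation and Assumptions

The training error of $f$ is $\|\mathbf y-f\|_n^2=\frac1n\sum_i(y_i-f(\mathbf x_i))^2$. We write $\mathrm t\in T$ when $\mathrm t$ is a leaf of $T$, and $|T|$ for the number of leaves. The fraction of observations in $\mathrm t$ is $w(\mathrm t)$. For $1\le d\le p$, a split is *$d$-sparse* if its direction has at most $d$ nonzero coordinates.

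**Assumption 1 (Exponential tails).** *For some positive $c_1,c_2,\gamma,M$, all $\mathbf x\in\mathcal X$, and all $s\ge0$,*
$$
\mathbb P(|y|>s+M\mid\mathbf x)\le c_1\exp(-c_2s^\gamma).
$$

The case $\gamma=\infty$ means that $|y|\le M+1$. Integrating the tail shows that $\mathbb E[y^4]$ is bounded and that $|\mu|\le M'$ for some $M'\ge M$. Both bounds depend only on $c_1,c_2,\gamma,M$.

### 2.2 Computational Framework

The *gain* of a split is the decrease in training error that it produces. Let $\Delta(\mathrm t)$ be the largest gain in $\mathrm t$ over all $(b,\mathbf a)\in\mathbb R^{1+p}$. Call a leaf *active* unless its inputs all coincide or its responses all coincide. Inactive leaves have $\Delta(\mathrm t)=0$.

The tree $T_0$ is the root. To obtain $T_{k+1}$, each active leaf $\mathrm t\in T_k$ receives a set $\mathcal A_{\mathrm t}$ of $d$-sparse directions, which may be random and data-dependent. The leaf is then split with the largest gain available in those directions. A split that puts all the data on one side leaves the node unchanged, so every leaf contains an observation.

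Fix $\kappa\in(0,1]$. Let $P_{\mathrm t}=P_{\mathcal A_{\mathrm t}}(\kappa)$ be the probability, given the data and the tree grown so far, that the chosen split gains at least $\kappa\Delta(\mathrm t)$. The internal nodes $[T_K]$ are the active leaves of $T_0,\dots,T_{K-1}$. Set
$$
\rho_K=\mathbb E\Big[\max_{\mathrm t\in[T_K]}P_{\mathrm t}^{-1}\Big],
$$
where an empty maximum equals one. Bounds involving $\rho_K=\infty$ are read as vacuous.

### 2.3 Training Error Bound for Oblique CART

The first lemma is the training error bound of CCK, under a slightly weaker moment condition.

**Lemma 1 (Training error).** *If $\mathbb E[y^2]<\infty$, then for all $f\in\mathcal F$ and $K\ge1$,*
$$
\mathbb E\|\mathbf y-\widehat\mu(T_K)\|_n^2\le\mathbb E\|\mathbf y-f\|_n^2+\frac{\|f\|_{\mathcal L_1}^2\,\rho_K}{\kappa K}.
$$

### 2.4 Pruning

Given a penalty $\lambda$, let $T_{\mathrm{opt}}$ minimize $\|\mathbf y-\widehat\mu(T)\|_n^2+\lambda|T|$ over the pruned subtrees of the fully grown tree. Every $T_K$ is among the candidates. The next lemma shows that this criterion controls the prediction error however the tree is chosen.

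**Lemma 2 (Prediction error).** *Under Assumption 1, there is a constant $C_0=C_0(c_1,c_2,\gamma,M)$ with the following property. Put*
$$
\lambda_0=C_0\,\frac{d\log(np/d)\log^{2/\gamma}(n)}{n}.
$$
*Let $T$ be any data-dependent, possibly randomized tree with $d$-sparse splits and at least one observation in each leaf. Then*
$$
\mathbb E\|\mu-\widehat\mu(T)\|^2\le2\,\mathbb E\Big[\|\mathbf y-\widehat\mu(T)\|_n^2-\|\mathbf y-\mu\|_n^2+\lambda_0|T|\Big].
$$

### 2.5 Oracle Inequality for Oblique CART

**Theorem 1 (Oracle inequality).** *Let Assumption 1 hold. For every $K\ge1$,*
$$
\mathbb E\|\mu-\widehat\mu(T_K)\|^2\le2\inf_{f\in\mathcal F}\bigg\{\|\mu-f\|^2+\frac{\|f\|_{\mathcal L_1}^2\,\rho_K}{\kappa K}+2^K\lambda_0\bigg\}.\tag{1}
$$
*For every penalty $\lambda\ge\lambda_0$,*
$$
\mathbb E\|\mu-\widehat\mu(T_{\mathrm{opt}})\|^2\le2\inf_{K\ge1,\ f\in\mathcal F}\bigg\{\|\mu-f\|^2+\frac{\|f\|_{\mathcal L_1}^2\,\rho_K}{\kappa K}+2^K\lambda\bigg\}.\tag{2}
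$$

**Remark 1 (Comparison with the original statement).** CCK have $\log^{4/\gamma}(n)$ where we have $\log^{2/\gamma}(n)$, so (1) implies their first bound. Their second bound is (2) with $\lambda$ a sufficiently large constant multiple of $(d/n)\log(np/d)\log^{4/\gamma}(n)$.

They state only a lower bound on the penalty, and their proof absorbs the term $2^K\lambda$ into the constant. Some dependence on $\lambda$ is unavoidable. If $y=x$ is uniform on $[0,1]$ and $\lambda=1$, then $T_{\mathrm{opt}}$ is the root, and its risk is at least $1/12$ for every $n$.

**Remark 2 (Other leaf outputs).** The appendix of CCK also allows least squares fits from a finite dictionary in each leaf. Our proof covers that case too, as shown at the end of Appendix A.

## 3 Fast Convergence Rates

The same argument gives the faster rates in Section 3 of CCK. As in their proof, we take $\mu\in\mathcal G$. Let $V_{\mathrm t}$ be the infimum of $\sum_jV(g_j,\mathbf a_j,\mathrm t)$ over the ridge expansions of $\mu$.

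**Corollary 2.** *Let Assumption 1 hold, with $\kappa=1$ and all $P_{\mathrm t}=1$. Fix $K\ge1$. Suppose that, for some $A,V_*>0$, $q>2$ and $\nu\ge q/(q-2)$,*
$$
\mathbb E\sum_{\mathrm t\in T_{K-1}}V_{\mathrm t}^q\le V_*^q,\qquad\Big(\mathbb E\max_{\mathrm t\in T_{K-1}}w(\mathrm t)^\nu\Big)^{1/\nu}\le\frac{A}{2^{K-1}}.
$$
*Then, for $\lambda\ge\lambda_0$, both $T=T_K$ and $T=T_{\mathrm{opt}}$ satisfy*
$$
\mathbb E\|\mu-\widehat\mu(T)\|^2\le\frac{2AV_*^2}{4^{(K-1)/q}}+2^{K+1}\lambda .
$$

## 4 Conclusion and Future Work

The oracle inequality rests on two facts. A node in which no split gains much has small partial sums of residuals, and a tree with few leaves has a short description on a finite set of points.

The exponential tails matter only in the last step of Lemma 2. If we assume just $|\mu|\le M'$ and $\mathbb E[y^2]<\infty$, inequality (8) below still gives (1), with $\lambda_0$ replaced by a universal multiple of
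$$
\frac{d\log(np/d)}{n}\Big(M'^2+\mathbb E\max_{i\le n}y_i^2\Big).
$$
We have not addressed whether the rate $1/K$ can be improved without further assumptions.

## Appendix A: Proofs

### Proof of Lemma 1

Let $g(\mathbf x)=\sum_jg_j(\mathbf a_j^{\mathrm T}\mathbf x)$ belong to $\mathcal G$, and put $V=\sum_jV(g_j,\mathbf a_j,\mathcal X)$.

**One node.** Fix a node $\mathrm t$. Its residuals $r_i=y_i-\overline y_{\mathrm t}$ sum to zero. Define their partial sums
$$
S(b,\mathbf a)=\frac1n\sum_{\mathbf x_i\in\mathrm t,\ \mathbf a^{\mathrm T}\mathbf x_i\le b}r_i .
$$
Raising the fit by $\beta$ on the left child and lowering it by $\beta$ on the right child decreases the training error by $4\beta S-\beta^2w(\mathrm t)$. The child means do at least as well. Taking $\beta=2S/w(\mathrm t)$ gives
$$
2|S(b,\mathbf a)|\le\sqrt{w(\mathrm t)\Delta(\mathrm t)}\qquad\text{for all }(b,\mathbf a).\tag{3}
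$$

For a given $j$, let $b_1<\dots<b_m$ be the distinct values of $\mathbf a_j^{\mathrm T}\mathbf x_i$ in the node. Since $S(b_m,\mathbf a_j)=0$, summation by parts gives
$$
\frac1n\sum_{\mathbf x_i\in\mathrm t}r_i\,g_j(\mathbf a_j^{\mathrm T}\mathbf x_i)=\sum_{l<m}S(b_l,\mathbf a_j)\big(g_j(b_l)-g_j(b_{l+1})\big).
$$
Expanding the square shows that $r_i^2-(y_i-g(\mathbf x_i))^2\le2r_i(g(\mathbf x_i)-\overline y_{\mathrm t})$. Sum this over the node, and use the last identity together with (3):
$$
\frac1n\sum_{\mathbf x_i\in\mathrm t}\big[r_i^2-(y_i-g(\mathbf x_i))^2\big]\le\frac2n\sum_{\mathbf x_i\in\mathrm t}r_i\,g(\mathbf x_i)\le\sqrt{w(\mathrm t)\Delta(\mathrm t)}\,\sum_jV(g_j,\mathbf a_j,\mathrm t).\tag{4}
$$

**The whole tree.** Let $R_k=\mathbb E\big[\|\mathbf y-\widehat\mu(T_k)\|_n^2-\|\mathbf y-g\|_n^2\big]$. Fix $k<K$, and let the sums below run over the active leaves of $T_k$. The definition of $P_{\mathrm t}$ gives
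$$
R_k-R_{k+1}\ge\mathbb E\sum_{\mathrm t}\kappa P_{\mathrm t}\Delta(\mathrm t)\ge0 .
$$
The right side of (4) vanishes at inactive leaves. Summing (4) over all leaves and applying Cauchy–Schwarz to $\mathbb E\sum_{\mathrm t}$, we obtain
$$
R_k\le\mathbb E\sum_{\mathrm t}V\sqrt{w(\mathrm t)\Delta(\mathrm t)}\le\Big(\mathbb E\sum_{\mathrm t}\frac{V^2w(\mathrm t)}{\kappa P_{\mathrm t}}\Big)^{1/2}(R_k-R_{k+1})^{1/2}.\tag{5}
$$
Since $\sum_{\mathrm t}w(\mathrm t)\le1$, the expectation in parentheses is at most $\Gamma=V^2\rho_K/\kappa$.

We claim that $R_K\le\Gamma/K$, and may assume $R_K>0$. Then $R_0,\dots,R_K$ are all positive, and (5) gives
$$
R_kR_{k+1}\le R_k^2\le\Gamma(R_k-R_{k+1}).
$$
Hence $1/R_{k+1}-1/R_k\ge1/\Gamma$. Summing over $0\le k<K$ proves the claim.

Finally, let $g\to f$ in $\mathscr L_2(\mathbb P_{\mathbf x})$ along expansions with $V\to\|f\|_{\mathcal L_1}$. The quantity $\mathbb E\|\mathbf y-g\|_n^2=\mathbb E(y-g(\mathbf x))^2$ is continuous in $g$, so the lemma follows. ∎

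### Proof of Lemma 2

Write $z_i=(y_i,\mathbf x_i)$. Let $z_1',\dots,z_n'$ be a second sample from the same law, independent of the data and of $T$. Let $U$ be the set of inputs in the two samples, and put
$$
B=\max\{M',|y_1|,|y_1'|,\dots,|y_n|,|y_n'|\},\qquad\tau=128B^2 .
$$
For a function $f$, let $h=f-\mu$ and $\ell(z)=(y-f(\mathbf x))^2-(y-\mu(\mathbf x))^2$, and define
$$
D(f)=\sum_{i=1}^n\big[2\ell(z_i')-2\ell(z_i)-h(\mathbf x_i')^2\big].
$$
For fixed $f$, both $\ell(z_i')$ and $h(\mathbf x_i')^2$ have mean $\|h\|^2$. Integrating out the second sample therefore gives
$$
\tfrac1n\,\mathbb E\,D(\widehat\mu(T))=\mathbb E\|\mu-\widehat\mu(T)\|^2-2\,\mathbb E\big[\|\mathbf y-\widehat\mu(T)\|_n^2-\|\mathbf y-\mu\|_n^2\big].\tag{6}
$$
It remains to show that $\mathbb E\,D(\widehat\mu(T))\le2n\lambda_0\,\mathbb E|T|$.

**One function.** Fix both samples and a function $f:U\to[-B,B]$. Set
$$
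u=2\ell-\tfrac12h^2=\tfrac12h\,(3f+5\mu-8y),
$$
so that $|u|\le8B|h|$ at all $2n$ observations. The $i$th term of $D(f)$ equals $v_i-s_i/2$, where
$$
v_i=u(z_i')-u(z_i),\qquad s_i=h(\mathbf x_i)^2+h(\mathbf x_i')^2 .
$$
The bound on $u$ gives $v_i^2\le\tau s_i$.

Now swap $z_i$ and $z_i'$ with probability $1/2$, independently for each $i$. A swap reverses the sign of $v_i$ and preserves $s_i$, $U$ and $B$. Since $\cosh s\le e^{s^2/2}$,
$$
\mathbb E_{\mathrm{swap}}\,e^{D(f)/\tau}=\prod_{i=1}^n\cosh(v_i/\tau)\,e^{-s_i/(2\tau)}\le1 .\tag{7}
$$

**All trees.** Let $\mathcal T_m$ be the set of functions on $U$ computed by trees with $m$ leaves, $d$-sparse splits, and leaf values in the grid $\{jB/n:j=-n,\dots,n\}$. By Lemma 3 in Appendix B, $|\mathcal T_m|\le N^{2m}$, where $N=(np/d)^{9d}$. Define
$$
W=\sum_{m\ge1}N^{-3m}\sum_{f\in\mathcal T_m}e^{D(f)/\tau}.
$$
Swaps do not change $\mathcal T_m$, so (7) gives $\mathbb E_{\mathrm{swap}}W\le\sum_{m\ge1}N^{-m}\le1/2$. They also preserve $\tau$ and the joint law of the two samples. Hence $\mathbb E[\tau W]\le\mathbb E[\tau]/2$.

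**The fitted tree.** The leaf values of $\widehat\mu(T)$ lie in $[-B,B]$. Round them to the grid to obtain $\tilde f\in\mathcal T_{|T|}$.

As a function of $f(\mathbf x_i)$ and $f(\mathbf x_i')$, the $i$th term of $D(f)$ has partial derivatives
$$
4\big(y_i-f(\mathbf x_i)\big)\qquad\text{and}\qquad2f(\mathbf x_i')+2\mu(\mathbf x_i')-4y_i' .
$$
Both are at most $8B$ in absolute value when $|f|\le B$. Rounding moves each value by at most $B/n$, so it changes $D$ by at most $16B^2\le\tau/2$.

The quantity $N^{-3|T|}e^{D(\tilde f)/\tau}$ is one of the terms of $W$. Using this and $\log W\le W-1$, we get
$$
D(\widehat\mu(T))\le D(\tilde f)+\tfrac12\tau\le3\tau|T|\log N+\tau\big(W-\tfrac12\big).
$$
The last term has nonpositive mean, so
$$
\mathbb E\,D(\widehat\mu(T))\le384\,\log(N)\,\mathbb E\big[B^2|T|\big].\tag{8}
$$

**The tails.** Let $B_0=M'+(4\log(n)/c_2)^{1/\gamma}$, so that $\mathbb P(|y|>B_0)\le c_1n^{-4}$. If $B>B_0$, then $B$ is the absolute value of one of the $2n$ responses. Since $|T|\le n$, Cauchy–Schwarz gives
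$$
\mathbb E\big[B^2|T|\big]\le B_0^2\,\mathbb E|T|+2n^2\,\mathbb E\big[y^2\mathbf 1(|y|>B_0)\big]\le B_0^2\,\mathbb E|T|+2\sqrt{c_1\mathbb E[y^4]} .
$$
Because $|T|\ge1$ and $n\ge2$, the right side is at most $C\log^{2/\gamma}(n)\,\mathbb E|T|$ for some $C=C(c_1,c_2,\gamma,M)$. Substituting this and $\log N=9d\log(np/d)$ into (8) completes the proof. ∎

### Proof of Theorem 1

Let $\lambda\ge\lambda_0$, $K\ge1$ and $f\in\mathcal F$. Both $T=T_K$ and $T=T_{\mathrm{opt}}$ satisfy
$$
\|\mathbf y-\widehat\mu(T)\|_n^2+\lambda|T|\le\|\mathbf y-\widehat\mu(T_K)\|_n^2+2^K\lambda .
$$
Lemma 2 therefore gives
$$
\mathbb E\|\mu-\widehat\mu(T)\|^2\le2\,\mathbb E\big[\|\mathbf y-\widehat\mu(T_K)\|_n^2-\|\mathbf y-\mu\|_n^2\big]+2^{K+1}\lambda .\tag{9}
$$
Apply Lemma 1 and the identity $\mathbb E\|\mathbf y-f\|_n^2-\mathbb E\|\mathbf y-\mu\|_n^2=\|\mu-f\|^2$, and take infima. This proves (2), and it proves (1) when $\lambda=\lambda_0$. ∎

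### Proof of Corollary 2

Take $g=\mu$ and $k=K-1$. Inequality (4) holds for every expansion of $\mu$, so (5) holds with $V_{\mathrm t}$ in place of $V$. If $R_K>0$, it gives $R_K\le R_k\le\mathbb E\sum_{\mathrm t}w(\mathrm t)V_{\mathrm t}^2$. As in CCK, Hölder's inequality bounds this by
$$
V_*^2\Big(\mathbb E\sum_{\mathrm t}w(\mathrm t)^{q/(q-2)}\Big)^{1-2/q}\le V_*^2\,2^{k(1-2/q)}\,A2^{-k}=\frac{AV_*^2}{4^{k/q}} .
$$
The same bound on $R_K$ is trivial if $R_K\le0$. Now use (9). ∎

### Other leaf outputs

Suppose each leaf outputs a least squares fit from an $L$-dimensional function space containing the constants, and gains are computed from these fits. Assume that $\sup|\widehat\mu(T)|\le Q\max_i|y_i|$ for some $Q\ge1$. This follows from the boundedness condition that CCK impose in this case.

The proof of Lemma 1 holds with the leaf's fit in place of $\overline y_{\mathrm t}$. It uses only that the residuals are orthogonal to the constants and to the fit, and that adding a constant to a fit gives an admissible function.

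In Lemma 2, multiply $B$ by $Q$ and replace the grid as follows. For each subset of $U$, restrict the function space to that subset and consider its supremum-norm ball of radius $B$. Fix a maximal collection of elements of this ball at pairwise distances greater than $B/n$, chosen as a function of the subset and $B$ only. Comparing volumes shows that the collection has at most $(2n+1)^L$ elements.

Round each leaf's fit to the collection for its subset of $U$, and label the leaf by the resulting index. The count in Lemma 3 then holds with $N=(np/d)^{9d+3L}$, and the rest of the proof is unchanged. Thus Theorem 1 holds with $d+L$ in place of the leading factor $d$ in $\lambda_0$, and with $C_0$ depending also on $Q$.

## Appendix B: Technical Lemma

Sharper counts of linear splits are classical (Cover, 1965). A crude count suffices here, and the standard support vector argument provides it.

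**Lemma 3 (Counting trees).** *Let $U\subset\mathbb R^p$ be a nonempty set of at most $2n$ points, and let $N=(np/d)^{9d}$. Trees with $m$ leaves, $d$-sparse splits, and leaf values in a fixed set of size $2n+1$ compute at most $N^{2m}$ functions on $U$.*

*Proof.* Fix $d$ coordinates, and let $\tilde{\mathbf x}\in\mathbb R^{d+1}$ consist of those coordinates of $\mathbf x$ followed by a one. A split in these coordinates assigns a sign $\sigma(\mathbf x)=\pm1$ to each $\mathbf x\in U$. After moving the threshold slightly and rescaling, we find $\mathbf v$ with $\sigma(\mathbf x)\,\mathbf v^{\mathrm T}\tilde{\mathbf x}\ge1$ on $U$.

Choose such a $\mathbf v$ of least norm. It lies in the span of the vectors $\tilde{\mathbf x}$ for which equality holds, since otherwise its component orthogonal to that span could be shrunk slightly. Select a basis of the span from among those vectors. Then $\mathbf v$ is the unique element of the span with $\mathbf v^{\mathrm T}\tilde{\mathbf x}=\sigma(\mathbf x)$ on the basis. The split of $U$ is therefore determined by a list of $d+1$ signed points, with repetitions allowed. So $U$ has at most $\binom pd(4n)^{d+1}$ distinct $d$-sparse splits.

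List the $2m-1$ nodes of a tree in preorder. Record the split of $U$ at each internal node and the value at each leaf. The resulting word determines the function on $U$. With $\theta=np/d\ge n\ge2$, its alphabet has size at most
$$
\binom pd(4n)^{d+1}+2n+1\le(4e\theta)^d\cdot4\theta+4\theta\le\theta^{5d+3}+\theta^3\le\theta^{9d}=N .
$$
There are thus at most $N^{2m-1}$ words. ∎
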